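\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Inv}{\mathfrak{I}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dl}{\underline{d}}
\newcommand{\CFm}{\mathit{CF}^-}
\newcommand{\spinc}{\mathrm{spin}^c}

\begin{document}

\title[A short proof of the Dai--Stoffregen theorem]{A short proof of the Dai--Stoffregen theorem on local equivalence of plumbed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
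Dai and Stoffregen showed that the almost-rational plumbed homology spheres span a free abelian subgroup of the local equivalence group of involutive Heegaard Floer homology. They found a basis of Brieskorn spheres and identified one coordinate with the Neumann--Siebenmann invariant. We give a short proof of this theorem and of its extension to rational homology spheres. The main step compares a graded path with a slightly shorter one, using two maps into trees which need only be specified on vertices. It yields a closed formula for the class of any symmetric graded root, with no reduction to monotone roots.
\end{abstract}

\maketitle

\section{Introduction and Results}\label{sec:1}

The purpose of this note is to give an elementary proof of the main theorem of Dai and Stoffregen \cite{DS}, which describes all linear combinations of almost-rational (AR) plumbed three-manifolds up to local equivalence. The Floer complex of an AR manifold is the chain complex of a symmetric path with graded cells. We show that removing the two ends of such a path changes its class by an amount that depends on only two integers. One can therefore compute the change on a path with three vertices, and the theorem follows by summing the changes.

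\subsection{Overview and Motivation}\label{sec:1.1}
Involutive Heegaard Floer homology, due to Hendricks and Manolescu \cite{HM}, equips the Floer complex of a rational homology sphere $Y$ in a self-conjugate $\spinc$-structure $\s$ with a homotopy involution. Hendricks, Manolescu, and Zemke \cite{HMZ} turned this into an element $h(Y,\s)$ of an abelian group $\Inv_\Q$. On integer homology spheres, $h$ defines a homomorphism from the homology cobordism group $\Theta^3_\Z$. Write $\Theta_{SF}\subseteq\Theta_{AR}\subseteq\Theta^3_\Z$ for the subgroups spanned by the Seifert fibered and by the AR plumbed homology spheres. Dai and Manolescu \cite{DM} found a chain-level model for a single AR manifold, and the problem solved in \cite{DS} is to find all relations among these models in $\Inv_\Q$.

The solution in \cite{DS} first replaces a graded root by a monotone subroot \cite[Theorem 6.1]{DM}. Its core is the swap theorem \cite[Theorem 3.5]{DS}. There two tensor products are each divided into four regions and compared, cell by cell, with two auxiliary two-dimensional complexes, which are then matched by a quarter turn. Linear independence is drawn from the correction terms of connected sums \cite[Corollary 1.4]{DM}. The basis is realized by manifolds through Stoffregen's graded root computation \cite[Theorem 1.8]{Sto}.

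We use none of these four results. The first two are replaced by Theorem~\ref{thm:3.2}, whose proof consists of two functions on vertex sets, and the last two by the short direct arguments of Lemmas~\ref{lem:4.2} and~\ref{lem:4.3}. From Floer theory we take only the formal properties of $h$ and the description of a single AR manifold. These are stated as Theorems~\ref{thm:2.1} and~\ref{thm:2.2}; they precede \cite{DS} and are its starting point as well.

Several ideas below come from earlier work. Geometric complexes and the lifting of cellular maps are taken from \cite[Section 2.4 and Lemma 3.3]{DS}, and go back to N\'emethi's lattice cohomology \cite{Nem08}. The closest precedent for Theorem~\ref{thm:3.2} is \cite[Example 3.4]{DS}, where a zigzag arc in a small rectangle establishes the three-vertex case of equation~\eqref{eq:claim}. Our point is that the same picture works for an arbitrary path, and that this is all one needs. Reading correction terms from level sets, as in Lemma~\ref{lem:4.2}, is the method of \cite[Sections 7 and 8]{DM}.

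Dai and Stoffregen report that Hendricks, Hom, and Lidman obtained Theorem~\ref{thm:1.1} independently; we have not seen that argument. The later papers \cite{DHST, KS, LS} quote the decomposition from \cite{DS}. Dai \cite{Dai} and Dai--Hom--Stoffregen--Truong \cite[Section 8]{DHST} treat the converse problem of finding small representatives for a given combination of basis elements. Karakurt and \c{S}avk \cite{KS} recompute the classes in Lemma~\ref{lem:4.3} using Laufer sequences and semigroups.

\subsection{Statement of Results}\label{sec:1.2}
AR manifolds, and in particular Brieskorn spheres, are oriented as boundaries of negative definite plumbings. A \emph{linear combination} of them is a connected sum in which either orientation is allowed on each summand. Put $Y_0=0$ and
\[
Y_i=h(\Sigma(2i+1,4i+1,4i+3))\qquad(i\geq1).
\]
The shift $[\Delta]$ lowers all degrees by $\Delta$.

\begin{theorem}[{\cite[Theorem 1.1]{DS}}]\label{thm:1.1}
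The groups $h(\Theta_{SF})$ and $h(\Theta_{AR})$ coincide, and are free abelian on $h(\Sigma(2,3,5)),Y_1,Y_2,\ldots$. In particular, they are isomorphic to $\Z^\infty$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{DS}}]\label{thm:1.2}
Suppose $\s$ is a self-conjugate $\spinc$-structure on a linear combination $Y$ of AR plumbed three-manifolds. There are unique integers $c_i$, almost all zero, and a unique $\Delta\in\Q$ with
\[
h(Y,\s)=\Big(\sum_{i\geq1}c_iY_i\Big)[\Delta].
\]
The shift is twice the Neumann--Siebenmann invariant: $\Delta=2\bar\mu(Y,\s)$. If this class is that of a single AR plumbed manifold, then the nonzero $c_i$, listed by decreasing index, read $+1,-1,+1,\ldots$. If it is that of a single AR plumbed manifold with reversed orientation, they read $-1,+1,-1,\ldots$.
\end{theorem}

\begin{corollary}[{\cite[Corollaries 1.3 and 1.4]{DS}}]\label{cor:1.3}
The invariant $\bar\mu$ defines a homomorphism $\Theta_{AR}\to\Z$. Every element of $\Theta_{AR}$ with Rokhlin invariant one has infinite order.
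\end{corollary}
\begin{proof}
By Theorem~\ref{thm:1.2}, the additive invariant $\bar\mu$ is determined by $h$. Its parity is the Rokhlin invariant.
\end{proof}

\noindent
The proof also gives the coefficients $c_i$ directly, in terms of running maxima and minima along the graded root; see Theorem~\ref{thm:4.1}. We do not revisit the separate computation of correction terms in \cite[Section 5]{DS}.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:2} collects the definitions and the quoted results. Section~\ref{sec:3} contains the local equivalence on which the argument rests. Theorems~\ref{thm:1.1} and~\ref{thm:1.2} are deduced in Section~\ref{sec:4}, and Section~\ref{sec:5} gives two examples.

\section{Preliminary Notions}\label{sec:2}

\subsection{Involutive Heegaard Floer Homology}\label{sec:2.1}
Let $\ff=\Z/2\Z$ and $\deg U=-2$. An \emph{$\iota$-complex} is a finitely generated free $\Q$-graded complex $C$ over $\ff[U]$ with $U^{-1}H_*(C)\cong\ff[U,U^{-1}]$ up to a shift, together with a degree-zero chain map $\iota$ satisfying $\iota^2\simeq\mathrm{id}$. All degrees are required to lie in one coset of $\Z$. A \emph{local map} is a degree-zero chain map over $\ff[U]$ which commutes with $\iota$ up to homotopy and is an isomorphism on $U^{-1}H_*$. Two $\iota$-complexes are \emph{locally equivalent} if each has a local map to the other.

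\begin{theorem}[{\cite{HM}, \cite[Theorems 1.1, 1.8 and Section 8]{HMZ}}]\label{thm:2.1}
Local equivalence classes form an abelian group $\Inv_\Q$ under tensor product. For a rational homology sphere $Y$ with self-conjugate $\spinc$-structure $\s$, let $h(Y,\s)$ be the class of $(\CFm(Y,\s)[-2],\iota)$. Then $h$ is additive under connected sum, changes sign under orientation reversal, and induces a homomorphism $\Theta^3_\Z\to\Inv_\Q$.
\end{theorem}

Let $d(C)$ be the largest degree of a homogeneous $U$-nontorsion class in $H_*(C)$, and let $\dl(C)$ be the largest degree of such a class fixed by $\iota_*$. Local maps send classes of either kind to classes of the same kind, so $d$ and $\dl$ are functions on $\Inv_\Q$. By \cite[Lemma 2.12]{HMZ}, $\dl(h(Y,\s))$ is the lower involutive correction term of $(Y,\s)$.

\subsection{Almost-Rational Plumbed Manifolds}\label{sec:2.2}
A negative definite plumbing tree $G$ is \emph{almost-rational} if it becomes the graph of a rational singularity once the decoration of some vertex is made sufficiently negative \cite{Nem05}. Negative definite star-shaped trees have this property. Hence every Seifert fibered integer homology sphere is AR for one of its orientations.

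Let $Y$ be the boundary of the plumbing on such a tree, and let $L$ be its intersection lattice, with basis the $|G|$ vertices of $G$. A self-conjugate $\spinc$-structure $\s$ on $Y$ is a coset $w+2L\subset L$ of characteristic vectors. We take $w$ to be the \emph{Wu vector}, the unique representative which is a sum of distinct vertices. For $k\in w+2L$, set
\[
\gr(k)=\tfrac14\big(\langle k,k\rangle+|G|\big)\in\gr(w)+2\Z.
\]
The Neumann--Siebenmann invariant \cite{Neu, Sieb} is
\[
\bar\mu(Y,\s)=\tfrac18\big(\operatorname{sign}(L)-\langle w,w\rangle\big)=-\tfrac12\gr(w).
\]
It is additive under connected sum and changes sign with the orientation.

For $g\in\gr(w)+2\Z$, let $\Gamma_{\geq g}$ be the graph on the vectors $k\in w+2L$ with $\gr(k)\geq g$, in which two vectors are adjacent if they differ by $\pm2v$ for a vertex $v$ of $G$. The \emph{graded root} $R$ of $(Y,\s)$ is the tree whose vertices in grading $g$ are the components of $\Gamma_{\geq g}$. Each is joined to the component of $\Gamma_{\geq g-2}$ containing it. Negation induces an involution $J$ of $R$, and $R$ can be drawn in the plane so that $J$ is a reflection \cite[Section 2]{DM}.

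List the leaves of $R$ from left to right as $x_1,\ldots,x_N$, and let $g_j$ be the grading at which the downward paths from $x_j$ and $x_{j+1}$ merge. The \emph{standard complex} of $R$ is freely generated over $\ff[U]$ by cycles $x_j$ of degree $\gr(x_j)$ and by elements $\alpha_j$ of degree $g_j+1$, for $1\leq j<N$, with
\[
\partial\alpha_j=U^{(\gr(x_j)-g_j)/2}x_j+U^{(\gr(x_{j+1})-g_j)/2}x_{j+1}.
\]
Its involution $J$ reverses the order of the $x_j$ and of the $\alpha_j$. The following theorem builds on work of Ozsv\'ath--Szab\'o \cite{OS} and N\'emethi \cite{Nem05}.

\begin{theorem}[{\cite[Theorems 4.5 and 1.2]{DM}}]\label{thm:2.2}
For an AR plumbed manifold $Y$ with self-conjugate $\spinc$-structure $\s$, the standard complex of $R$ represents $h(Y,\s)$, and $\dl(h(Y,\s))=-2\bar\mu(Y,\s)$.
\end{theorem}

\subsection{Geometric Complexes}\label{sec:2.3}
We need only a special case of the geometric complexes of \cite{DS}.

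\begin{definition}\label{def:2.3}
A \emph{geometric complex} is a finite contractible subcomplex $K$ of the integer cubical grid in some $\R^m$, invariant under $J=-\mathrm{id}$, together with a $J$-invariant \emph{grading} $\gr$ on its cells. The grading takes values in one coset of $2\Z$ in $\Q$, and $\gr(c')\geq\gr(c)$ whenever $c'$ is a face of $c$.
\end{definition}

Let $C(K)$ be the free $\ff[U]$-module on the cells of $K$, with $\deg c=\gr(c)+\dim c$ and
\[
\partial c=\sum_{c'}U^{(\gr(c')-\gr(c))/2}c',
\]
the sum running over the codimension-one faces of $c$. For $g$ in the grading coset, let $K_{\geq g}$ be the subcomplex formed by the cells of grading at least $g$. The elements $U^{(\gr(c)-g)/2}c$, for $c$ in $K_{\geq g}$, span a copy of its cellular chain complex over $\ff$. Therefore
\[
H_*(C(K))=\bigoplus_{g,e}H_e(K_{\geq g};\ff),
\]
where $H_e(K_{\geq g};\ff)$ lies in degree $g+e$ and $U$ acts by inclusion. Since $K$ is contractible, $(C(K),J)$ is an $\iota$-complex. We denote its class by $[K]$.

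A homology class of degree $g$ is nontorsion exactly when its part in $H_0(K_{\geq g};\ff)$ is a sum of an odd number of components. An involution of a set of odd size has a fixed point, so
\begin{equation}\label{eq:d}
d([K])=\max\gr,\qquad
\dl([K])=\max\{g: K_{\geq g}\text{ has a $J$-invariant component}\}.
\end{equation}
We grade products by $\gr(c\times c')=\gr(c)+\gr(c')$, so that $[K\times K']=[K]+[K']$. Let $O_a$ be a point with grading $a$. Adding $[O_a]$ is the same as shifting by $[-a]$.

A \emph{path} is a geometric complex $P=[-n,n]\subset\R$, with $n\geq0$. For $i\geq0$, let $M_i$ be the path $[-1,1]$ whose two endpoints have grading $2i$ and whose other three cells have grading zero.

\begin{lemma}\label{lem:2.4}
For $(Y,\s)$ as in Theorem~\ref{thm:2.2}, there is a path $P$ with $[P]=h(Y,\s)$ whose central vertex has grading $-2\bar\mu(Y,\s)$. The components of $P_{\geq g}$ correspond to those of $\Gamma_{\geq g}$, compatibly with $J$ and with inclusions.
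\end{lemma}
\begin{proof}
Place the $x_j$ in order on a line, and join $x_j$ to $x_{j+1}$ by an edge of grading $g_j$. For odd $N$, this is a path $P$ for which $C(P)$ is the standard complex. For even $N$, divide the middle edge $\alpha$ into two edges $e,Je$ and a vertex, giving all three the grading of that edge. Sending $\alpha$ to $e+Je$ defines an equivariant inclusion $F$ of the standard complex into $C(P)$. The contractible complex spanned by $e$ and $\partial e$ is a complement to its image. Thus $F$ has a homotopy inverse $F'$, and $F'$ is local because $F'J\simeq F'JFF'=F'FJF'\simeq JF'$.

In both cases $[P]=h(Y,\s)$. Two leaves lie in one component of $P_{\geq g}$ exactly when they lie over the same vertex of $R$ in grading $g$, which gives the correspondence. A $J$-invariant interval contains $0$, so $\gr(0)=\dl([P])=-2\bar\mu(Y,\s)$ by \eqref{eq:d} and Theorem~\ref{thm:2.2}.
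\end{proof}

\section{Local Equivalence}\label{sec:3}

To map a geometric complex into a tree, it is enough to say where the vertices go.

\begin{lemma}\label{lem:3.1}
Let $K$ and $T$ be geometric complexes with the same grading coset, and suppose $T$ is a tree. Let $f$ be a $J$-equivariant function from the vertices of $K$ to those of $T$ such that:
\begin{enumerate}
\item[(a)] $\gr(f(x))\geq\gr(x)$ for every vertex $x$;
\item[(b)] for every edge $e$ of $K$, with endpoints $x$ and $y$, all edges of the arc in $T$ from $f(x)$ to $f(y)$ have grading at least $\gr(e)$.
\end{enumerate}
Then there is a local map $C(K)\to C(T)$.
\end{lemma}
\begin{proof}
Extend $f$ to cellular chains over $\ff$ by sending each edge to the arc in (b), and all higher cells to zero. For a $2$-cell $c$, the chain $f(\partial c)$ is a $1$-cycle in a tree and so vanishes. Hence $f$ is an equivariant chain map. It is an isomorphism on homology, since $K$ and $T$ are contractible and vertices go to vertices. Now replace each cell $c'$ occurring in $f(c)$ by $U^{(\gr(c')-\gr(c))/2}c'$. The exponents are nonnegative by (a) and (b), and the result is a local map.
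\end{proof}

For instance, the maps to and from the central vertex show that $[M_0]=[O_0]=0$. Note that (b) holds automatically for an edge whose endpoints have the same image, and for an edge whose grading is at most that of every edge of $T$.

\begin{theorem}\label{thm:3.2}
Let $P=[-n,n]$ be a path with $n\geq1$. Let $P'$ be a path obtained from $P$ either by deleting the two outermost vertices and edges, or by weakly lowering the grading of the two outermost vertices. Let $d$ and $d'$ be the largest gradings in $P$ and $P'$, and let $r$ be the smallest grading in $P$. Then
\[
[P]-[P']=[M_{(d-r)/2}]-[M_{(d'-r)/2}].
\]
\end{theorem}
\begin{proof}
We have $r\leq d'\leq d$. Let $V$ be the path $[-1,1]$ with grading $0$ at the center, $r-d'$ on the edges, and $d-d'$ at the endpoints. We claim that
\begin{equation}\label{eq:claim}
[P]=[P'\times V].
\end{equation}
Choose a vertex $m$ of $P$ with grading $d$, and a vertex $m'$ of $P'$ with grading $d'$. See Figure~\ref{fig:1}.

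To map $P'\times V$ to $P$, set
\[
f(x,0)=x,\qquad f(x,\pm1)=\pm m.
\]
On the middle row, $f$ is the inclusion of $P'$ in $P$, which lowers no grading. The vertices of the top and bottom rows have grading at most $d'+(d-d')=d$, and each of these rows goes to a single vertex of grading $d$. The vertical edges have grading at most $d'+(r-d')=r$, the minimum of $P$. So Lemma~\ref{lem:3.1} applies.

For the other direction, let $Z\subset P'\times V$ be the $J$-invariant tree consisting of the middle row and the two vertical edges ending at $\pm(m',1)$. These two vertices have grading $d$, and every edge of $Z$ has grading at least $r$. The minimum of $P$ is attained on an edge, say $[j-1,j]$ with $1\leq j\leq n$. Map $P$ to $Z$ by
\[
f'(x)=\begin{cases}
(m',1)&\text{if }x\geq j,\\
(x,0)&\text{if }|x|<j,\\
(-m',-1)&\text{if }x\leq-j.
\end{cases}
\]
The cells of $[-(j-1),j-1]$ go to cells of the same grading. Each of the intervals $\pm[j,n]$ goes to a single vertex of grading $d$, the maximum of $P$. The two remaining edges have grading $r$. So Lemma~\ref{lem:3.1} applies again. The inclusion of $Z$ in $P'\times V$ induces a local map, as both are contractible. This proves \eqref{eq:claim}.

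Thus $[P]-[P']=[V]$ depends only on $d-r$ and $d'-r$. The pair of paths $(M_{(d-r)/2},M_{(d'-r)/2})$ also satisfies the hypotheses, with the same two numbers, and so has the same difference.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!12] (-3,-1) rectangle (3,1);
\draw[gray] (-3,-1) grid (3,1);
\draw[line width=2pt] (-3,0)--(3,0);
\draw[line width=2pt] (2,0)--(2,1);
\draw[line width=2pt] (-2,0)--(-2,-1);
\foreach \x in {-3,...,3} \fill (\x,0) circle (2.6pt);
\fill (2,1) circle (2.6pt);
\fill (-2,-1) circle (2.6pt);
\node[above] at (2,1.05) {$(m',1)$};
\node[below] at (-2,-1.05) {$(-m',-1)$};
\node[right] at (3.3,1) {$\mapsto m$};
\node[right] at (3.3,0) {$\hookrightarrow P$};
\node[right] at (3.3,-1) {$\mapsto -m$};
\end{tikzpicture}
\caption{The rectangle $P'\times V$, with the tree $Z$ in bold. The effect of $f$ on each row is shown at the right.}\label{fig:1}
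\end{figure}

\section{The Structure of $\Theta_{AR}$}\label{sec:4}

We show in turn that the classes $[M_i]$ span up to a shift, that they are independent, and that they come from Brieskorn spheres.

\begin{theorem}\label{thm:4.1}
Let $P=[-n,n]$ be a path, with grading $a_k$ at the vertex $k$ and $b_k$ on the edge $[k-1,k]$. Put
\[
d_k=\max(a_0,\ldots,a_k),\quad r_k=\min(b_1,\ldots,b_k),\quad
s_k=\frac{d_{k-1}-r_k}{2},\quad t_k=\frac{d_k-r_k}{2}.
\]
Then $0\leq s_1\leq t_1\leq s_2\leq\cdots\leq s_n\leq t_n$, and
\[
[P]=[O_{a_0}]+\sum_{k=1}^n\big([M_{t_k}]-[M_{s_k}]\big).
\]
\end{theorem}
\begin{proof}
The inequalities hold because $b_1\leq a_0$, the $d_k$ are nondecreasing, and the $r_k$ are nonincreasing. For the formula, apply Theorem~\ref{thm:3.2} to the subpaths $[-k,k]$ and $[-(k-1),k-1]$, and sum over $k$.
\end{proof}

\begin{lemma}\label{lem:4.2}
If $[O_a]+\sum_{i\geq1}c_i[M_i]=0$, then all $c_i$ vanish and $a=0$.
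\end{lemma}
\begin{proof}
Consider $K=O_a\times M_{i_1}\times\cdots\times M_{i_m}$, where $i_1\geq\cdots\geq i_m\geq1$. This is a subdivided cube $[-1,1]^m$. Its corners have the largest grading $d$. The grading of any cell is found by subtracting $2i_l$ from $d$ for each coordinate $l$ which is not constantly $\pm1$ on that cell.

If $g>d-2i_1$, the first coordinate takes only the values $\pm1$ on $K_{\geq g}$, so no component is $J$-invariant. If $g=d-2i_1$, then $K_{\geq g}$ contains all points with at most one coordinate different from $\pm1$, and these form a connected $J$-invariant set. By \eqref{eq:d}, the invariant $d-\dl$ takes the value $2i_1$ on $[K]$. On $[O_a]$ itself it is zero.

Now write the relation as
\[
[O_a]+\sum_{c_i>0}c_i[M_i]=\sum_{c_i<0}|c_i|[M_i].
\]
On each side, $d-\dl$ is twice the largest index present, or zero if there is none. The two sets of indices are disjoint, so both are empty. Then $a=d([O_a])=0$.
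\end{proof}

\begin{lemma}[{cf.\ \cite[Theorem 1.8]{Sto}}]\label{lem:4.3}
We have $h(\Sigma(2,3,5))=[O_2]$, and $Y_i=[M_i]$ for all $i\geq1$.
\end{lemma}
\begin{proof}
In each case we apply Theorem~\ref{thm:4.1} to the path $P$ of Lemma~\ref{lem:2.4}. The Poincar\'e sphere bounds the $E_8$ plumbing, where $w=0$ has the largest possible grading, $2$. Hence $a_0=2$ and all $d_k=2$, so $[P]=[O_2]$.

Let $p=2i+1$. Let $G$ be a chain of vertices $v_1,\ldots,v_{4p-1}$ decorated by $-2$, with one more vertex $z$, decorated by $-p$, attached to $v_{2p-1}$. This star-shaped graph has Euler number
\[
-2+\frac1p+\frac{2p-2}{2p-1}+\frac{2p}{2p+1}=\frac{-1}{p(2p-1)(2p+1)},
\]
so it describes $\Sigma(p,2p-1,2p+1)$. We use the classical coordinates for its lattice: in $\R^{4p}$, with the negative of the Euclidean product, take
\[
v_j=e_j-e_{j+1},\qquad
2z=(\underbrace{-1,\ldots,-1}_{2p-1},\underbrace{1,\ldots,1}_{2p+1}).
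\]
The vector $w=v_1+v_3+\cdots+v_{4p-1}=(1,-1,\ldots,1,-1)$ pairs evenly with each $v_j$, and $\langle w,z\rangle=1$. As $p$ is odd, $w$ is the Wu vector. Thus $a_0=\gr(w)=0$. All gradings are therefore even. They are at most $|G|/4=p$, and hence at most $2i$.

Exchanging adjacent entries $1$ and $-1$ of a vector changes it by $\pm2v_j$ and preserves its grading. So all rearrangements of $w$ lie in one component of $\Gamma_{\geq0}$. This component contains $-w$ and is therefore $J$-invariant. It also contains the rearrangement $u$ whose first $2p$ entries are $-1$, and with it the neighbor $u-2z=-2e_{2p}$, of grading $p-1=2i$.

It follows that the component of $0$ in $P_{\geq0}$ contains a vertex $m>0$ of the largest grading, $2i$. Hence $r_k=0$ for $1\leq k\leq m$, and $d_k=2i$ for $k\geq m$. In Theorem~\ref{thm:4.1}, the terms with $k>m$ vanish and the others telescope to $[M_i]-[M_0]=[M_i]$.
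\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.2}]
For a single AR manifold, Lemma~\ref{lem:2.4}, Theorem~\ref{thm:4.1}, and Lemma~\ref{lem:4.3} give
\begin{equation}\label{eq:formula}
h(Y,\s)=\Big(\sum_{k=1}^n(Y_{t_k}-Y_{s_k})\Big)[2\bar\mu(Y,\s)].
\end{equation}
A self-conjugate $\spinc$-structure on a connected sum restricts to one on each summand. Both $h$ and $\bar\mu$ are additive and change sign with the orientation. So every linear combination has an expansion with $\Delta=2\bar\mu$, and Lemma~\ref{lem:4.2} shows that it has no other expansion.

For the class \eqref{eq:formula} and any $j\geq1$, we have
\[
\sum_{i\geq j}c_i=\#\{k:s_k<j\leq t_k\}\in\{0,1\},
\]
because the intervals $(s_k,t_k]$ are disjoint. This says that the nonzero $c_i$, listed by decreasing index, are $+1,-1,+1,\ldots$. Reversing the orientation negates them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.1}]
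Let $A$ be the span of $h(\Sigma(2,3,5))=[O_2]$ and the $Y_i=[M_i]$ with $i\geq1$. By Lemma~\ref{lem:4.2}, these classes are a basis of $A$. For an integer homology sphere, $\bar\mu$ is an integer, and shifting by $[2\bar\mu]$ amounts to adding $-\bar\mu\cdot[O_2]$. Theorem~\ref{thm:1.2} thus gives $h(\Theta_{AR})\subseteq A$. Since Brieskorn spheres are Seifert fibered, $A\subseteq h(\Theta_{SF})\subseteq h(\Theta_{AR})$.
\end{proof}

\section{Examples and Applications}\label{sec:5}

\begin{example}
The graded root of $\Sigma(2,7,15)$, drawn in \cite[Figure 2]{DS}, is not monotone. In our normalization its path has $(a_0,\ldots,a_3)=(-4,0,-2,-6)$ and $(b_1,b_2,b_3)=(-4,-4,-8)$. The pairs $(s_k,t_k)$ are $(0,2)$, $(2,2)$, and $(4,4)$, so $h(\Sigma(2,7,15))=Y_2[4]$.
\end{example}

\begin{example}
The weakly monotone root $M(h_1,\rho_1;\ldots;h_n,\rho_n)$ of \cite{DS} has parameters $h_1\geq\cdots\geq h_n\geq\rho_n\geq\cdots\geq\rho_1$. Read outward from the center, the cells of its path have gradings $\rho_n,\rho_n,h_n,\rho_{n-1},h_{n-1},\ldots,\rho_1,h_1$. By Theorem~\ref{thm:4.1}, its class is
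\[
\Big(\sum_{l=1}^nY_{(h_l-\rho_l)/2}-\sum_{l=1}^{n-1}Y_{(h_{l+1}-\rho_l)/2}\Big)[-\rho_n].
\]
This is \cite[Theorem 4.2]{DS}. A valid swap of two such roots redistributes the differences $h_l-\rho_l$ and $h_{l+1}-\rho_l$ between them, and preserves the sum of their last parameters. So the swap theorem \cite[Theorem 3.5]{DS} follows as well.
\end{example}

\end{document}
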